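\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{center}
{\Large\bf Lens $6j$-symbols, the star-triangle relation,\\[1mm] and the Moore--Seiberg equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\smallskip
\noindent For every positive integer $r$ we construct a solution of the genus zero Moore--Seiberg equations whose labels have one continuous and one discrete component. The solution is a real, tetrahedrally symmetric $6j$-symbol built from the lens hyperbolic gamma function. We prove its unitarity, the Biedenharn--Elliott pentagon equation, and both hexagon equations. For $r=1$ it is the Racah--Wigner symbol of Liouville theory. For general $r$ it is the object that has been expected in parafermionic Liouville theory and in complex Chern--Simons theory at level $r$. The proof treats the $6j$-symbol as the star of the lens hyperbolic star-triangle relation, with the constraint on the spectral parameters removed.

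\tableofcontents

\section{Introduction}

The $6j$-symbols of non-compact quantum groups have become a common tool of non-rational conformal field theory, quantum Teichm\"uller theory, and three-dimensional gravity. The basic example is due to Ponsot and Teschner \cite{PT}, and is an integral of eight hyperbolic gamma functions. A function of six labels qualifies as a $6j$-symbol by satisfying the genus zero equations of Moore and Seiberg \cite{MS}, namely unitarity, the pentagon equation and the hexagon equations. For the Ponsot--Teschner symbol these are well understood \cite{PT,TV,Eb,BGKRX}.

This example is expected to be the first member of a family indexed by the order $r$ of the lens space $S^3_b/\mathbb Z_r$. The case $r=2$ belongs to $\mathcal N=1$ super Liouville theory and $U_q(osp(1|2))$ \cite{CH,PSS,CMRTZ}. General $r$ should belong to parafermionic Liouville theory, and to $SL(2,\mathbb C)$ Chern--Simons theory at level $r$ \cite{Dim,AK}. Apresyan, Sarkissian and Spiridonov \cite{ASS} studied a candidate sum/integral for general $r$, derived its symmetries and difference equations, and matched it with the supersymmetric symbols at $r=2$. Han \cite{Han} obtained a Clebsch--Gordan map in the Chern--Simons setting. Pentagon identities for the lens gamma function itself are also known \cite{Dim,AK,CGS}, but these are not the six-label equation considered here. In the recent work \cite{CGS} the lens $6j$-symbols are still discussed as objects that are expected to exist, and we know of no proof of their pentagon or hexagon equations for any $r\geq3$.

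The purpose of this paper is to construct these symbols for all $r$, and to prove all of the genus zero equations, for both integer and half-integer discrete labels. The input is the star-triangle relation with continuous and discrete spins of Gahramanov and Kels \cite{GK}, in the extension to half-integer spins of Sarkissian and Spiridonov \cite{SS1,SS2}. If its three spectral parameters are left free, the star is no longer a product, and it becomes the $6j$-symbol. The star-triangle relation then supplies two moves on such stars. With these moves we diagonalise a graph of two joined stars in both of its channels, and comparing the results gives the pentagon equation. A limit of the same calculation gives the hexagon equations. Neither quantum groups nor conformal blocks are used.

Several ingredients have known counterparts. For $r=1$ the six-parameter form of the symbol is due to Teschner and Vartanov \cite{TV}, and the transformations between its different forms are treated in \cite{Bult}. The use of Boltzmann weights as integral operators follows \cite{DS}, and the limits in Appendix \ref{app:lim} follow the pattern of \cite{Bult,Rains}. The transform of Section \ref{sec:transform} is Kashaev's \cite{Kas} for $r=1$, and a related transform at higher level is used in \cite{Han}. Our graph of two stars was suggested by the strand calculus for finite-dimensional representations \cite{KL}.

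Section \ref{sec:MS} states the equations to be solved, and Section \ref{sec:sol} gives the solution. Its symmetries and unitarity are proved in Section \ref{sec:star}, and the pentagon and hexagon equations in Section \ref{sec:pent}. Appendix \ref{app:fun} collects properties of the lens hyperbolic gamma function, and Appendix \ref{app:lim} derives the required limits of sum/integrals.

\section{Fusion and braiding with continuous and discrete labels}\label{sec:MS}

\subsection{Labels}
Fix an integer $r\geq1$, and parameters with $\omega_1\omega_2=1$ and $\re\omega_1>0$. We assume that
\begin{equation}\label{regime}
\omega_2=\overline{\omega}_1\,,\qquad\text{or that}\qquad r\leq2\ \text{ and }\ \omega_1>0\,.
\end{equation}
Then $\eta=(\omega_1+\omega_2)/2$ is positive.

A single letter will denote a pair $\xi=(\zeta,m)\in\mathbb C\times\frac12\mathbb Z$. Pairs are added componentwise, and a complex number $\zeta$ is identified with $(\zeta,0)$. We write
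\[
\re\xi=\re\zeta\,,\qquad \|\xi\|=\frac{2\pi}{r}|\im\zeta|\,,\qquad \xi^*=(\overline\zeta,-m)\,.
\]
The \emph{class} of $\xi$ is $m$ modulo $1$, and $\xi$ is \emph{integral} if $m\in\mathbb Z$. A triple is \emph{admissible} if its sum is integral. A \emph{spin} is a pair $\sigma=(\ii P,m)$ with $P$ real.

For $\nu\in\{0,\frac12\}$, let $\cL_\nu$ be the set of spins with $P>0$ and $m\in\{\nu,\nu+1,\ldots,\nu+r-1\}$. The labels of the theory are the elements of $\cL=\cL_0\cup\cL_{1/2}$. On $\cL_\nu$ we use the measure
\begin{equation}\label{mu}
\int d\mu(\sigma)=\sum_m\int_0^\infty\frac{4\,dP}{r}\,\sinh\frac{2\pi(P-\ii m\omega_1)}{r\omega_1}\,\sinh\frac{2\pi(P+\ii m\omega_2)}{r\omega_2}\,,
\end{equation}
which is positive by \eqref{regime}. We also use the flat sum/integral $\int_{\re\xi=c}d\xi=\sum_m\int_{\mathbb R}dP/r$ over $\xi=(c+\ii P,m)$, with $m$ in the same range. In every sum/integral, $\nu$ is the unique class for which the integrand is defined.

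\subsection{The genus zero equations}
A $6j$-symbol $J(A,B,C;x,y,z)$ is a function of labels on the edges of a tetrahedron. The pairs of opposite edges are $(A,x)$, $(B,y)$, $(C,z)$, and the four faces
\begin{equation}\label{faces}
(A,B,C)\,,\qquad(A,y,z)\,,\qquad(B,x,z)\,,\qquad(C,x,y)\,,
\end{equation}
are required to be admissible. The equations for $J$ and a phase $\theta(\sigma)$ are as follows.

\smallskip\noindent{\it Unitarity.} For fixed $B,C,y,z$, the function $J(A,B,C;x,y,z)$ is the kernel of a unitary operator from $L^2(d\mu(x))$ onto $L^2(d\mu(A))$.

\smallskip\noindent{\it Pentagon equation.}
\begin{multline}\label{pent}
J(A,B,C;x,y,z)\,J(A,B',C';x',y,z)\\
=\int d\mu(D)\,J(D,C',C;A,B,B')\,J(D,C',C;y,x,x')\,J(D,B',B;z,x,x')\,.
\end{multline}

\noindent{\it Hexagon equations.}
\begin{multline}\label{hex}
\int d\mu(A)\,\theta(A)^{\mp1}J(A,B,C;x,y,z)\,J(A,C,B;x',y,z)\\
=\left(\frac{\theta(x)\theta(x')}{\theta(B)\theta(C)\theta(y)\theta(z)}\right)^{\pm1}J(x',z,C;x,y,B)\,.
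\end{multline}
Equation \eqref{hex} is an identity of operator kernels. That is, both sides are first integrated against continuous compactly supported functions of $x$ and of $x'$.

To interpret these equations, take a binary tree with labelled leaves and root, and attach to it the $L^2$ space of its internal labels. The move $(ab)c\to a(bc)$, with total label $d$, acts by the kernel $J(s,a,b;t,c,d)$, where $s$ and $t$ are the old and new internal labels. Exchanging two branches $a,b$ that fuse to $s$ acts by the phase $\theta(s)/\theta(a)\theta(b)$. Then \eqref{pent} is the pentagon for the leaves $B,C,C',x'$ and root $z$, and \eqref{hex} gives the hexagons for the leaves $z,B,C$ and root $y$. By the coherence theorem \cite{JS}, any solution defines unitary representations of all coloured braid groupoids.

\section{Solution of the Moore--Seiberg equations}\label{sec:sol}

\subsection{Boltzmann weights and the star-triangle relation}
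For integral $\xi$, let $\Gamma(\xi)$ be the lens hyperbolic gamma function, normalised as in Appendix \ref{app:fun}. It is holomorphic for $\re\xi>0$, has no zeros for $\re\xi<2\eta$, and satisfies
\begin{equation}\label{refl}
\Gamma(\xi)\,\Gamma(2\eta-\xi)=1\,,\qquad\overline{\Gamma(\xi)}=\Gamma(\xi^*)\,.
\end{equation}
In particular $|\Gamma(\xi)|=1$ for $\re\xi=\eta$. A sign $\pm$ inside $\Gamma$ denotes the product over both signs. The two-spin Boltzmann weight, and a convenient half of it, are
\[
W_\alpha(x,y)=\Gamma(\alpha\pm x\pm y)\,,\qquad[\xi|x]=\Gamma(\eta+\xi\pm x)\,.
\]
By \eqref{refl}, $W_{\eta+\alpha}W_{\eta-\alpha}=1$ and $[\xi|x]\,[-\xi|x]=1$.

The one identity that we take from the literature is the following. If $\tau_1,\ldots,\tau_6$ have the same class, $\re\tau_i>0$, and $\sum_i\tau_i=2\eta$, then
\begin{equation}\label{beta}
\int d\mu(\sigma)\prod_{i=1}^6\Gamma(\tau_i\pm\sigma)=\prod_{i<j}\Gamma(\tau_i+\tau_j)\,.
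\end{equation}
For integral $\tau_i$ this is the hyperbolic sum/integral of \cite{GK}, a limit of the elliptic one of \cite{Kels}. For both classes it is the Theorem of \cite[Section 3]{SS2}, for the matrix $M=\left(\begin{smallmatrix}-1&0\\r&-1\end{smallmatrix}\right)$. When $\alpha_1+\alpha_2+\alpha_3=\eta$ and $\re\alpha_i>0$, it gives the star-triangle relation
\begin{multline}\label{str}
\int d\mu(\sigma)\,W_{\alpha_1}(x,\sigma)W_{\alpha_2}(y,\sigma)W_{\alpha_3}(z,\sigma)\\
=\Gamma(2\alpha_1)\Gamma(2\alpha_2)\Gamma(2\alpha_3)\,W_{\alpha_2+\alpha_3}(y,z)W_{\alpha_1+\alpha_3}(x,z)W_{\alpha_1+\alpha_2}(x,y)\,.
\end{multline}

Two limits of \eqref{beta} are derived in Appendix \ref{app:lim}. In both, all parameters have positive real part. They are
\begin{align}
\int d\mu(\sigma)\prod_{i=1}^4\Gamma(\tau_i\pm\sigma)&=\Gamma\Big(2\eta-\sum_i\tau_i\Big)\prod_{i<j}\Gamma(\tau_i+\tau_j)\,,&&\re\sum_i\tau_i<2\eta\,,\label{AW}\\
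\int_{\re\xi=0}d\xi\prod_{i=1}^3\Gamma(a_i-\xi)\Gamma(b_i+\xi)&=\prod_{i,j}\Gamma(a_i+b_j)\,,&&\sum_i(a_i+b_i)=2\eta\,.\label{Sa}
\end{align}

\subsection{The lens $6j$-symbol}
For six spins with admissible faces \eqref{faces}, define
\begin{equation}\label{R}
R(A,B,C;x,y,z)=\int_{\re\xi=\eta/2}d\xi\,\prod_{i=1}^4\Gamma(\xi-u_i)\,\Gamma(\eta+v_i-\xi)\,.
\end{equation}
Here $u_1,\ldots,u_4$ are the sums of the labels on the four faces, and
\[
v_1=A+x+B+y\,,\quad v_2=A+x+C+z\,,\quad v_3=B+y+C+z\,,\quad v_4=0\,.
\]
This is a sum/integral of the type studied in \cite{ASS}. It converges exponentially, and it is holomorphic in the labels while their real parts are small.

To each face we attach the factor
\begin{equation}\label{E}
\begin{split}
E(A,B,C)&=\Gamma(\eta-A+B+C)\,\Gamma(\eta+A-B+C)\,\Gamma(\eta+A+B-C)\,\Gamma(\eta-A-B-C)\\
&=[C|A-B]\,[-C|A+B]\,.
\end{split}
\end{equation}
It is symmetric, it is inverted when one label changes sign, and it has modulus one on spins. Choose any measurable symmetric square root $E^{1/2}$, and put
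\begin{equation}\label{J}
J=R\prod_{\rm faces}E^{-1/2}\,,\qquad\theta(\ii P,m)=\exp\Big(\frac{\pi\ii}{r}\big(\eta^2+P^2+(r-1)m^2\big)\Big)\,.
\end{equation}

\begin{theorem}
Let $r\geq1$ and assume \eqref{regime}. The function $J$ is real and invariant under the symmetries of the tetrahedron. It satisfies unitarity, the pentagon equation \eqref{pent}, and both hexagon equations \eqref{hex}. The pentagon equation holds for all admissible labels in $\cL$, and its integral converges absolutely.
\end{theorem}

Tetrahedral symmetry is immediate, because a symmetry permutes the $u_i$ and permutes $v_1,v_2,v_3$. The remaining statements are proved in the next two sections. The choice of square root does not matter, since each face occurs in \eqref{pent} and \eqref{hex} either twice on one side or once on each side.

For $r=1$, $\theta^2$ is the twist of a Virasoro primary of weight $\eta^2+P^2$. For $r=2$, the density in \eqref{mu} is a product of two hyperbolic sines on $\cL_0$ and of two hyperbolic cosines on $\cL_{1/2}$, as in the Neveu--Schwarz and Ramond sectors.

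\section{The $6j$-symbol as a star}\label{sec:star}

\subsection{Two moves}
For spins $x,y,z$ and labels with admissible faces \eqref{faces}, define
\begin{equation}\label{S}
S_{A,B,C}(x,y,z)=\int d\mu(\sigma)\,W_{\alpha_1}(x,\sigma)W_{\alpha_2}(y,\sigma)W_{\alpha_3}(z,\sigma)\,,
\end{equation}
where
\[
2\alpha_1=\eta-A+B+C\,,\qquad2\alpha_2=\eta+A-B+C\,,\qquad2\alpha_3=\eta+A+B-C\,.
\]
We allow $A,B,C$ to vary in the domain
\[
\Omega:\quad|\re A|+|\re B|+|\re C|<\eta\,.
\]
There $0<\re\alpha_i<\eta$ and $\re\sum_i\alpha_i<2\eta$, so \eqref{S} converges absolutely by \eqref{bounds}.

For $\re\alpha,\re\alpha'>0$ and $\re(\alpha+\alpha')<\eta$, equation \eqref{AW} gives the chain rule
\begin{equation}\label{chain}
\int d\mu(\sigma)\,W_\alpha(x,\sigma)W_{\alpha'}(\sigma,y)=\frac{\Gamma(2\alpha)\Gamma(2\alpha')}{\Gamma(2\alpha+2\alpha')}\,W_{\alpha+\alpha'}(x,y)\,.
\end{equation}
Suppose that $\re k>0$, and that $(A,B,C)$ and $(A,B+k,C+k)$ lie in $\Omega$. Applying \eqref{chain} to the first leg of the star gives the first move,
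\begin{equation}\label{move1}
\int d\mu(x)\,W_k(x',x)\,\frac{S_{A,B,C}(x,y,z)}{\Gamma(2\alpha_1)}=\Gamma(2k)\,\frac{S_{A,B+k,C+k}(x',y,z)}{\Gamma(2\alpha_1+2k)}\,.
\end{equation}

The second move holds throughout $\Omega$, and reads
\begin{equation}\label{move2}
S_{A,B,C}(x,y,z)=E(A,B,C)\,W_{\eta+A}(y,z)\,S_{-A,B,C}(x,y,z)\,.
\end{equation}
To prove it, first let $\re A>0$. The parameters $A$, $\eta-\alpha_3$, $\eta-\alpha_2$ have sum $\eta$, so \eqref{str} gives
\begin{multline*}
W_{\alpha_2}(y,\sigma)W_{\alpha_3}(z,\sigma)=\frac{\Gamma(2\alpha_2)\Gamma(2\alpha_3)}{\Gamma(2A)}\,W_{\eta+A}(y,z)\\
\times\int d\mu(\sigma')\,W_A(\sigma,\sigma')W_{\eta-\alpha_3}(y,\sigma')W_{\eta-\alpha_2}(z,\sigma')\,.
\end{multline*}
Insert this in \eqref{S}, and integrate over $\sigma$ by \eqref{chain}. The remaining star has parameters $\alpha_1+A$, $\eta-\alpha_3$, $\eta-\alpha_2$, and is $S_{-A,B,C}$. Since $1/\Gamma(2\alpha_1+2A)=\Gamma(\eta-A-B-C)$, this is \eqref{move2}. The case $\re A<0$ is the same identity read backwards, and $\re A=0$ follows by continuity. In both moves the double integrals converge absolutely by \eqref{chainbound}.

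\subsection{An integral transform}\label{sec:transform}
Consider the test functions
\[
e(\sigma)=\prod_{i=1}^3\Gamma(\tau_i\pm\sigma)\,,\qquad\re\tau_i>0\,,\qquad\re T<2\eta\,,\qquad T=\tau_1+\tau_2+\tau_3\,,
\]
with the $\tau_i$ of class $\nu$. They belong to $L^2(\cL_\nu)$. Put
\[
\hat e(\xi)=\Gamma(2\eta-T-\xi)\prod_i\Gamma(\tau_i+\xi)\prod_{i<j}\Gamma(\tau_i+\tau_j)\,.
\]
This is holomorphic for $-\min\re\tau_i<\re\xi<2\eta-\re T$, and is $O(\e^{-(\eta-\re\xi)\|\xi\|})$ there. Equation \eqref{AW}, and equation \eqref{Sa} with $a_i=\tau_i$ and $b=(\sigma,-\sigma,2\eta-T)$, give respectively
\begin{align}
\int d\mu(\sigma)\,\Gamma(\xi\pm\sigma)\,e(\sigma)&=\hat e(\xi)\,,&&0<\re\xi<2\eta-\re T\,,\label{fwd}\\
\int_{\re\xi=\varepsilon}d\xi\;\hat e(-\xi)\,\Gamma(\xi\pm\sigma)&=e(\sigma)\,,&&0<\varepsilon<\min\re\tau_i\,.\label{inv}
\end{align}
Take two test functions $e,e'$. Insert \eqref{inv} for $e'$, use \eqref{fwd}, and move the contour. This gives
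\begin{equation}\label{Pars}
\int d\mu(\sigma)\,e(\sigma)e'(\sigma)=\int_{\re\xi=0}d\xi\;\hat e(\xi)\,\hat e'(-\xi)\,.
\end{equation}

Let $\cH_\nu$ be the $L^2$ space on $\re\xi=0$ of functions of class $\nu$ that are multiplied by $(-1)^{2\nu(r-1)}$ under $m\to m+r$. It contains $\hat e$, by \eqref{qper}. Complex conjugation replaces $\tau_i$ by $\tau_i^*$, so \eqref{Pars} says that $e\mapsto\hat e$ is an isometry into $\cH_\nu$. We need two completeness properties.
\begin{itemize}
\item[(a)] If $h\in L^2+L^\infty$, and $\int e\,h\,d\mu=0$ for all $e$ with $\re T<\eta$, then $h=0$ almost everywhere.
\item[(b)] The functions $\hat e$ span a dense subspace of $\cH_\nu$.
\end{itemize}

Both follow from the pole of $\Gamma$ at the origin. For $w=(\ii P,0)$ and small $\varepsilon>0$,
\[
\varepsilon\,\Gamma(\varepsilon\pm w)=\Big(\frac r{2\pi}\Big)^2\frac{\varepsilon}{\varepsilon^2+P^2}\,\big(1+O(\varepsilon+|P|)\big)\,,
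\]
which is a Poisson kernel. For spins $w$ that stay away from the points $(0,m)$ with $m\in r\mathbb Z$, the left side is $O(\varepsilon\,\e^{-(\eta-\varepsilon)\|w\|})$.

For (a), take $\tau_{1,2}=\varepsilon\pm v$ with $v\in\cL_\nu$, and $\tau_3=(\eta/2,\nu)$. Then $e$ contains the factor $\Gamma(\varepsilon\pm(v-\sigma))$, and decays like $\e^{-(5\eta/2-2\varepsilon)\|\sigma\|}$. At each Lebesgue point $v$ of $h$, the quantity $\varepsilon\int e\,h\,d\mu$ therefore tends to a nonzero multiple of $h(v)$.

For (b), take $\tau_1=\varepsilon-v$ and $\tau_{2,3}=(\eta-\varepsilon,\pm\nu)$. Then $\hat e(\xi)$ is a nonzero constant times $\Gamma(\varepsilon\pm(v-\xi))\,\Gamma(\tau_2+\xi)\Gamma(\tau_3+\xi)$. The last two factors are bounded, and have modulus one at $\varepsilon=0$. The same argument shows that a function orthogonal to every $\hat e$ vanishes.

Thus $e\mapsto\hat e$ extends to a unitary map from $L^2(\cL_\nu)$ onto $\cH_\nu$.

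\subsection{Other forms of the star}
The integrand of \eqref{S} can be split into two test functions in several ways. In this subsection all six labels may have small real parts.

First use \eqref{Pars} with the triples $(\alpha_1+x,\alpha_2+y,\alpha_3+z)$ and $(\alpha_1-x,\alpha_2-y,\alpha_3-z)$. The variable $\xi+x+y+z+\alpha_1+\alpha_2+\alpha_3-\eta$ turns the right side into \eqref{R}, and we obtain
\begin{equation}\label{SR}
S_{A,B,C}(x,y,z)=[A|y+z]\,[B|x+z]\,[C|x+y]\,R(A,B,C;x,y,z)\,.
\end{equation}
Since $W_{\eta+A}(y,z)=[A|y+z]\,[A|y-z]$, the move \eqref{move2} becomes
\begin{equation}\label{Rflip}
R(A,B,C;x,y,z)=E(A,B,C)\,E(A,y,z)\,R(-A,B,C;x,y,z)\,.
\end{equation}
By tetrahedral symmetry there is a similar formula for each label. For spins, \eqref{refl} shows that $\overline R$ is $R$ with all six labels negated. When they are negated one at a time, each face contributes $E\cdot E^{-1}\cdot E$. Hence
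\begin{equation}\label{Rbar}
\overline R=R\prod_{\rm faces}E^{-1}\,,
\end{equation}
and $J$ is real.

Next use \eqref{Pars} with the triples $(\alpha_1+x,\alpha_1-x,\alpha_3+z)$ and $(\alpha_2+y,\alpha_2-y,\alpha_3-z)$, and take $\xi+\alpha_1$ as the new variable. This gives $S=[C|A-B]\,[B+z|x]\,[A-z|y]\,K$, where
\begin{equation}\label{K}
K(A,B,C;x,y,z)=\int d\xi\;\Gamma(\xi\pm x)\,\Gamma(\xi+z-C\pm A)\,[C-\xi|y]\,[-z-\xi|B]\,.
\end{equation}
The contour is any vertical line on which all arguments of $\Gamma$ have positive real part. With \eqref{SR} and \eqref{refl},
\begin{equation}\label{RK}
R=[C|A-B]\,[-C|x+y]\,[z|B-x]\,[-z|A+y]\;K\,.
\end{equation}

Suppose that all real parts are at most $\delta$ in modulus, with $\delta>0$ small, and that $B,C,y,z$ stay in a compact set. Place the contour at $\re\xi=4\delta$. By \eqref{bounds}, the first two factors in \eqref{K} are $O(\e^{-(\eta-7\delta)(\|x\|+\|A\|)})$ uniformly in $\xi$, and the last two are $O(\e^{-6\delta\|\xi\|})$. Therefore
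\begin{equation}\label{Rbound}
|K|,\ |R|,\ |S|\ \lesssim\ \e^{-(\eta-9\delta)(\|x\|+\|A\|)}\,.
\end{equation}
When all six labels are spins, $\delta$ may be taken arbitrarily small.

\subsection{Unitarity}\label{sec:unit}
Let $B,C,y,z$ be spins, and put $g(\xi)=[C-\xi|y]\,[-z-\xi|B]$. This has modulus one on $\re\xi=0$. Integrate \eqref{K} against test functions $e(x)$ and $e'(A)$, with the contour at a small $\re\xi>0$. Using \eqref{fwd} twice and then moving the contour,
\[
\iint d\mu(x)\,d\mu(A)\,e(x)\,e'(A)\,K=\int_{\re\xi=0}d\xi\;g(\xi)\,\hat e(\xi)\,\hat e'(\xi+z-C)\,.
\]
By \eqref{Pars}, the right side is $\int e'\,Ue\,d\mu$, where $U$ is defined by
\[
\widehat{Uh}(\xi)=(g\hat h)(C-z-\xi)\,.
\]
Multiplication by $g$, followed by this reflection, is a unitary map between the two spaces $\cH_\nu$. The signs under $m\to m+r$ agree because $x+y+A+B$ is integral. Hence $U$ is unitary.

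The function $\int K\,e'(A)\,d\mu(A)$ is bounded, and has the same pairings with all $e$ as $U^te'$, where $U^t$ is the transpose. By (a) the two are equal. Now let $h(x)=O(\e^{-(\eta+\varepsilon)\|x\|})$ for some $\varepsilon>0$. Then \eqref{Rbound} and Fubini's theorem give
\[
\int e'\,Uh\,d\mu=\int h\,U^te'\,d\mu=\int d\mu(A)\,e'(A)\int d\mu(x)\,K\,h(x)\,.
\]
By (a) again, $Uh=\int K\,h\,d\mu$. In the same way $U^{-1}$ acts on functions with this decay through the kernel $\overline K$.

The functions $S$ and $J$ differ from $K$ by factors of modulus one, each depending on only one of $x$ and $A$. So the same statements hold for $S$ and $J$. This proves unitarity.

\section{The pentagon and hexagon equations from the star-triangle relation}\label{sec:pent}

\subsection{Two stars joined by an edge}\label{sec:H}
Fix $0<\delta<\eta/100$. Let $B,C,C'$ be spins, let $x,x',y,z\in\cL$, and let $\re B'=2\delta$. Assume that $(B,x,z)$, $(C,x,y)$, $(B',x',z)$ and $(C',x',y)$ are admissible. For $\xi$ in the class of $B+C$, with $\re\xi=\delta$, define five spectral parameters by
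\begin{equation}\label{kl}
\begin{aligned}
2k&=\eta-B-C-\xi\,,&2k'&=\eta+B'+C'-\xi\,,&&2j=B+B'-C-C'\,,\\
2l&=\eta-B+C+\xi\,,&2l'&=\eta-B'+C'+\xi\,.
\end{aligned}
\end{equation}
The real parts of $k,l'$ are $(\eta-\delta)/2$, those of $k',l$ are $(\eta+\delta)/2$, and $\re j=\delta$. Consider
\begin{equation}\label{H}
H=\iint d\mu(\sigma)\,d\mu(\sigma')\;W_k(x,\sigma)\,W_l(z,\sigma)\,W_j(\sigma,\sigma')\,W_{l'}(y,\sigma')\,W_{k'}(x',\sigma')\,.
\end{equation}
We estimate this with absolute values inside the integral, using \eqref{bounds}. The $\sigma'$ integral is $O((1+\|\sigma\|)\,\e^{-2(\eta-\delta)\|\sigma\|})$, and its product with $W_l(z,\sigma)$ is integrable. So $H$ converges absolutely, and is $O(\e^{-(\eta+\delta)\|x\|})$.

We now integrate $H$ over $x$ against $S_{A,B,C}(x,y,z)$, for $A\in\cL$. By this estimate and \eqref{Rbound}, the three integrations may be done in any order. Write $\wt S_{B,C}(x)=S_{A,B,C}(x,y,z)/\Gamma(\eta-A+B+C)$. Applied to the second and third labels, \eqref{move2} reads
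\begin{equation}\label{move3}
\begin{aligned}
W_{\eta-B}(x,z)\,\wt S_{B,C}(x)&=\Gamma(\eta+A-B+C)\,\Gamma(\eta-A-B-C)\,\wt S_{-B,C}(x)\,,\\
W_{\eta-C}(x,y)\,\wt S_{B,C}(x)&=\Gamma(\eta+A+B-C)\,\Gamma(\eta-A-B-C)\,\wt S_{B,-C}(x)\,.
\end{aligned}
\end{equation}
The parameters \eqref{kl} satisfy $l=\eta-B-k$ and $l'=\eta-C-k-j$. The five weights in \eqref{H} therefore act alternately by \eqref{move1} and \eqref{move3}:
\[
\begin{array}{c|c|c}
\text{weight}&\text{new labels of }\wt S&\text{factor produced}\\ \hline
W_k&(B+k,\ C+k)&\Gamma(2k)\\
W_l&(-B-k,\ C+k)&\Gamma(\eta+A-B+C)\,\Gamma(\xi-A)\\
W_j&(j-B-k,\ j+C+k)&\Gamma(2j)\\
W_{l'}&(j-B-k,\ -j-C-k)&\Gamma(\xi+A)\,\Gamma(\eta-A-B'+C')\\
W_{k'}&(B',\ C')&\Gamma(2k')
\end{array}
\]
At each step the labels lie in $\Omega$. Collecting the factors gives
\begin{multline}\label{eig}
\int d\mu(x)\,S_{A,B,C}(x,y,z)\,H\\
=\Gamma(2k)\Gamma(2j)\Gamma(2k')\,\Gamma(\xi\pm A)\,[C|A-B]\,[-B'|A-C']\;S_{A,B',C'}(x',y,z)\,.
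\end{multline}

By \eqref{Rbound}, the right side decays fast enough in $A$ for the inversion formula of Section \ref{sec:unit} to apply. Equations \eqref{SR}, \eqref{Rbar} and \eqref{E} give
\begin{equation}\label{SS}
S_{A,B',C'}(x',y,z)\,\overline{S_{A,B,C}(x,y,z)}=\frac{\Lambda\,\Phi(A)}{E(A,B,C)}\,,
\end{equation}
where
\begin{align*}
\Phi(A)&=R(A,B,C;x,y,z)\,R(A,B',C';x',y,z)\big/E(A,y,z)\,,\\
\Lambda&=[B'|x'+z]\,[C'|x'+y]\,[-B|x-z]\,[-C|x-y]\,.
\end{align*}
For any function $f$, write $\hat f(\xi)=\int d\mu(A)\,\Gamma(\xi\pm A)f(A)$ when this converges. The inversion of \eqref{eig} is then
\begin{equation}\label{schan}
H=\Gamma(2k)\Gamma(2j)\Gamma(2k')\,\Lambda\,\hat f(\xi)\,,\qquad f(A)=[C|A+B]\,[-B'|A-C']\,\Phi(A)\,.
\end{equation}
Both sides are continuous in $x$, so this holds for every $x$.

\subsection{The pentagon equation}
Consider the substitution
\[
(x,z,y,x')\to(y,x',x,z)\,,\qquad(B,C,B',C')\to(-C',C,B',-B)\,,\qquad\xi\to B'-C-\xi\,.
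\]
It preserves all assumptions of Section \ref{sec:H}. By \eqref{kl} it sends $(k,l,j,l',k')$ to $(l',k',j,k,l)$. So it exchanges the two vertices of \eqref{H}, and leaves $H$ unchanged.

Apply this substitution to \eqref{schan}, and call the integration variable $D$. Remove the signs of $-C'$ and $-B$ from the two symbols by \eqref{Rflip}. This divides by the four face factors $E(C',x',y)$, $E(B,x,z)$, $E(D,C,C')$ and $E(D,B,B')$, which combine with the other factors as follows:
\begin{gather*}
\frac{[B'|x'+z]\,[-B|x+z]\,[C'|x'-y]\,[-C|x-y]}{E(C',x',y)\,E(B,x,z)}=\Lambda\,,\\
\frac{[C|D-C']\,[-B'|D+B]}{E(D,C,C')\,E(D,B,B')}=[C|D+C']\,[-B'|D-B]\,.
\end{gather*}
We obtain the expansion of $H$ in the crossed channel,
\begin{equation}\label{tchan}
H=\Gamma(2l)\Gamma(2j)\Gamma(2l')\,\Lambda\,\hat f'(B'-C-\xi)\,,\qquad f'(D)=[C|D+C']\,[-B'|D-B]\,\Phi'(D)\,,
\end{equation}
where
\[
\Phi'(D)=R(D,C',C;y,x,x')\,R(D,B',B;z,x,x')\big/E(D,x,x')\,.
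\]
Comparing \eqref{schan} with \eqref{tchan} gives, on the line $\re\xi=\delta$,
\begin{equation}\label{cross}
\hat f(\xi)=G(\xi)\,\hat f'(B'-C-\xi)\,,\qquad G(\xi)=\frac{\Gamma(2l)\Gamma(2l')}{\Gamma(2k)\Gamma(2k')}=[C+\xi|B]\,[\xi-B'|C']\,.
\end{equation}

It remains to invert this relation. By \eqref{Rbound}, the functions $f$ and $f'$ are $O(\e^{-(2\eta-36\delta)\|\cdot\|})$. So $\hat f'(B'-C-\xi)$ is holomorphic and bounded for $|\re\xi|\leq\delta$. In the same strip $G$ is holomorphic, and is $O(\e^{-2(\delta-\re\xi)\|\xi\|})$.

Take a test function $e$ with $\re\tau_i>\delta$ and $\re T<\eta$, so that $e$ is integrable. We use \eqref{inv}, then \eqref{cross} with a shift of contour, and finally \eqref{fwd}:
\begin{align*}
\int d\mu(A)\,e(A)f(A)&=\int_{\re\xi=\delta}d\xi\;\hat e(-\xi)\,\hat f(\xi)
=\int_{\re\xi=-\delta}d\xi\;\hat e(-\xi)\,G(\xi)\,\hat f'(B'-C-\xi)\\
&=\int d\mu(A)\,e(A)\int d\mu(D)\,f'(D)\int_{\re\xi=\delta}d\xi\;\Gamma(\xi\pm A)\,\Gamma(\xi+B'-C\pm D)\,G(-\xi)\,.
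\end{align*}
All of these integrals converge absolutely. The innermost one is $K(D,C',C;A,B,B')$.

Both sides are holomorphic in the $\tau_i$, so the equality extends to all $e$ with $\re T<\eta$. By (a) and continuity,
\[
f(A)=\int d\mu(D)\,K(D,C',C;A,B,B')\,f'(D)\,.
\]
For these labels, \eqref{RK} reads
\[
R(D,C',C;A,B,B')=[C|D-C']\,[-C|A+B]\,[B'|A-C']\,[-B'|D+B]\;K\,.
\]
The factors containing $A$ cancel those in $f$. By \eqref{E}, the factors containing $D$ combine with those in $f'$ into two face factors. The result is
\begin{equation}\label{pentR}
\Phi(A)=\int d\mu(D)\,\frac{R(D,C',C;A,B,B')\,\Phi'(D)}{E(D,C,C')\,E(D,B,B')}\,.
\end{equation}

By \eqref{Rbound} the integral converges absolutely, uniformly for small $\delta$, so we may let $\delta\to0$. Dividing by $E^{1/2}$ for each of the six faces that occur on both sides turns \eqref{pentR} into \eqref{pent}. The convergence is also locally uniform in the other labels. Hence \eqref{pent} holds after integration against compactly supported functions, and so as an identity of unitary operators.

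\subsection{The hexagon equations}
Now take $B'=C$ and $C'=B$ in \eqref{kl}, with $\re\xi=\eta/2$. Then $j=0$ and $k'=k+B+C$. We contract the middle edge of \eqref{H}, and consider the star with four legs
\[
V=\int d\mu(\sigma)\,W_k(x,\sigma)\,W_l(z,\sigma)\,W_{l'}(y,\sigma)\,W_{k'}(x',\sigma)\,.
\]
Here $\re k=\re k'=\eta/4$ and $\re l=\re l'=3\eta/4$. The integral converges absolutely, and is $O(\e^{-3\eta\|x\|/2})$. The calculation of Section \ref{sec:H} applies with the middle row of the table omitted, and the two brackets in \eqref{eig} now cancel. Thus
\begin{equation}\label{V}
V=\Gamma(2k)\Gamma(2k')\int d\mu(A)\,\Gamma(\xi\pm A)\;S_{A,C,B}(x',y,z)\,\overline{S_{A,B,C}(x,y,z)}\,.
\end{equation}
This is the spectral decomposition of the four-leg star of the lattice model.

Replace $\xi$ by $\xi-2\ii N$, and let $N\to\infty$. Then $k,k'$ are shifted by $\ii N$, and $l,l'$ by $-\ii N$. Let $q$ and $\langle\,,\rangle$ be the quadratic and bilinear forms in \eqref{asym}. The limit \eqref{lim} with $n=4$ gives, locally uniformly in $x$ and $x'$,
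\begin{gather*}
\e^{4\pi\eta N/r}\,V\to\e^{2X}\,K(x',z,-C;x,y,B)\,,\\
X=q(k-\eta)+q(k'-\eta)-q(k+B)-q(k+C)+q(x)+q(x')-q(y)-q(z)\,.
\end{gather*}
To recognise \eqref{K} here, take $k-\xi'$ as the integration variable in \eqref{lim}.

On the right side of \eqref{V} we use $\xi-\eta=-k-k'$ and \eqref{asym}, which give
\begin{gather*}
\e^{4\pi\eta N/r}\,\Gamma(2k+2\ii N)\,\Gamma(2k'+2\ii N)\,\Gamma(\xi-2\ii N\pm A)\to\e^{2Y-2q(A)}\,,\\
Y=q(\eta)-2\langle k+k',\eta\rangle+q(B+C)\,.
\end{gather*}
By \eqref{bounds}, this multiplier is bounded uniformly in $A$ and $N$. After integration against compactly supported functions of $x$ and $x'$, the two stars in \eqref{V} become $L^2$ functions of $A$. So dominated convergence applies.

Expanding the quadratic forms gives
\[
X-Y=q(\eta)+q(x)+q(x')-q(B)-q(C)-q(y)-q(z)\,.
\]
Since $\theta(\sigma)=\e^{2q(\sigma)-2q(\eta)}$, we obtain, with \eqref{SS},
\[
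\Lambda\int d\mu(A)\,\frac{\Phi(A)}{\theta(A)\,E(A,B,C)}=\frac{\theta(x)\theta(x')}{\theta(B)\theta(C)\theta(y)\theta(z)}\,K(x',z,-C;x,y,B)\,.
\]
Finally, \eqref{RK} and \eqref{Rflip} give
\begin{align*}
R(x',z,C;x,y,B)&=E(C,x',z)\,E(C,x,y)\,[-C|x'-z]\,[C|x+y]\,[B|x-z]\,[-B|x'+y]\;K\\
&=[-C|x'+z]\,[C|x-y]\,[B|x-z]\,[-B|x'+y]\;K=K/\Lambda\,,
\end{align*}
where $K=K(x',z,-C;x,y,B)$. Dividing by $E^{1/2}$ for the four faces of this symbol gives \eqref{hex} with the upper signs. Since $J$ is real, complex conjugation gives the lower signs. This completes the proof of the Theorem.

\section{Conclusion}

We have shown that the lens $6j$-symbol \eqref{J} solves the genus zero Moore--Seiberg equations for every $r$. In particular, for $n\geq3$, equal leaf labels and an admissible root label, it gives a unitary representation of the braid group $B_n$ on functions of $n-2$ labels. The proof uses only the sum/integral \eqref{beta} and the analytic properties of $\Gamma$.

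Two questions are not settled here. We have not constructed the modular kernel of the one-holed torus, which is needed to pass to higher genus. We have also not proved that $J$ is the fusion kernel of parafermionic conformal blocks; the Theorem shows that it satisfies the genus zero consistency conditions required of such a kernel.

The pentagon equation \eqref{pent} expresses invariance under the $2$--$3$ Pachner move. It would be interesting to use it to extend the three-manifold invariants of \cite{LMSWY} from $r=1$ to all $r$. Another direction is the general lens space, for which \eqref{beta} is available \cite{SS2}, although the measure need not be positive.

\appendix

\section{Properties of $\Gamma(\xi)$}\label{app:fun}

Let $\gamma(y;\omega,\omega')$ be the ordinary hyperbolic gamma function, given for $0<\re y<\re(\omega+\omega')$ by
\[
\log\gamma(y;\omega,\omega')=\int_0^\infty\frac{dt}{t}\left(\frac{\sinh((\omega+\omega'-2y)t)}{2\sinh(\omega t)\sinh(\omega't)}-\frac{\omega+\omega'-2y}{2\omega\omega't}\right).
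\]
We use the following standard facts \cite{Ruij,Bult}. The function is meromorphic, with poles at $-\mathbb Z_{\geq0}\omega-\mathbb Z_{\geq0}\omega'$, and $\gamma(y)\sim\sqrt{\omega\omega'}/(2\pi y)$ at $y=0$. It is symmetric in $\omega,\omega'$, and satisfies
\[
\gamma(y)\gamma(\omega+\omega'-y)=1\,,\qquad\gamma(y+\omega)=2\sin(\pi y/\omega')\,\gamma(y)\,.
\]
As $\im y\to\pm\infty$ with $\re y$ bounded, uniformly
\[
\gamma(y)\sim\exp\Big(\mp\frac{\pi\ii}{2\omega\omega'}\Big(\big(y-\tfrac{\omega+\omega'}2\big)^2-\tfrac{\omega^2+\omega'^2}{12}\Big)\Big)\,.
\]

\smallskip\noindent{\it (i) Definition:} For $m\in\mathbb Z$,
\[
\Gamma(\zeta,m)=(-1)^{m(m-1)/2}\,\gamma(\zeta+m\omega_1;r\omega_1,2\eta)\,\gamma(\zeta+(r-m)\omega_2;r\omega_2,2\eta)\,.
\]
For $0\leq m<r$, $\Gamma(\eta+\ii z,m)$ is $(-1)^{m(m-1)/2}$ times the function $\varphi_{r,m}(z)$ of \cite{GK}. After exchanging $\omega_1$ and $\omega_2$, $\Gamma$ is the function $\Gamma_M$ of \cite{SS2} for the matrix $M$ given after \eqref{beta}. The two functions have the same difference equations, asymptotics, and residue at the origin.

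\smallskip\noindent{\it (ii) Functional equations:} The difference equation of $\gamma$ gives
\begin{equation}\label{qper}
\Gamma(\zeta,m+r)=(-1)^{(r-1)m+r(r-1)/2}\,\Gamma(\zeta,m)\,.
\end{equation}
It also shows that $\Gamma$ is invariant under $m\to-m$ combined with $\omega_1\leftrightarrow\omega_2$. For $r\leq2$, \eqref{qper} shows that $\Gamma$ is even in $m$. These facts and the reflection formula for $\gamma$ give \eqref{refl} under either condition in \eqref{regime}.

The density in \eqref{mu} is $1/(r\,\Gamma(\pm2\sigma))$. By \eqref{qper}, a factor $\Gamma(\tau\pm\sigma)$ of class $\nu$ is multiplied by $(-1)^{2\nu(r-1)}$ when the discrete part of $\tau$ or $\sigma$ increases by $r$. The integrands in \eqref{beta}, \eqref{AW}, \eqref{Sa}, \eqref{R}, \eqref{Pars} and \eqref{K} are $r$-periodic in the summation variable, which may therefore be shifted freely.

\smallskip\noindent{\it (iii) Poles:} The only pole with $\re\zeta\geq0$ is at $\zeta=0$, for $m\in r\mathbb Z$, and $\Gamma(\zeta,0)\sim r/(2\pi\zeta)$.

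\smallskip\noindent{\it (iv) Asymptotics:} Adding the two quadratic exponents gives, as $\im\zeta\to\pm\infty$ with $\re\zeta$ and $m$ bounded,
\begin{equation}\label{asym}
\Gamma(\eta+\xi)\sim\big(c\,\e^{q(\xi)}\big)^{\pm1},\qquad q(\xi)=\langle\xi,\xi\rangle\,,\qquad\langle\xi,\xi'\rangle=-\frac{\pi\ii}{2r}\big(\zeta\zeta'-(r-1)mm'\big)\,.
\end{equation}
Here $c$ is a constant of modulus one, independent of $m$.

\smallskip\noindent{\it (v) Bounds:} Let $\re\xi$ lie in a compact subset of $(0,\infty)$, let $\alpha$ lie in a compact subset of $\{\re\alpha>0\}$, and let $\sigma,\sigma'$ be spins. Then (iii) and (iv) give
\begin{equation}\label{bounds}
\begin{aligned}
|\Gamma(\xi)|&\lesssim\e^{-(\eta-\re\xi)\|\xi\|/2},&\quad|\Gamma(\xi\pm\sigma)|&\lesssim\e^{-(\eta-\re\xi)\max(\|\xi\|,\|\sigma\|)},\\
d\mu(\sigma)&\lesssim\e^{2\eta\|\sigma\|}\,dP\,,&|W_\alpha(\sigma,\sigma')|&\lesssim\e^{-2(\eta-\re\alpha)\max(\|\sigma\|,\|\sigma'\|)}.
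\end{aligned}
\end{equation}
Splitting the range of integration at $\|x\|$ and $\|y\|$, we find for $\re(\alpha+\alpha')<\eta$ that
\begin{equation}\label{chainbound}
\int d\mu(\sigma)\,|W_\alpha(x,\sigma)W_{\alpha'}(\sigma,y)|\lesssim\e^{-2(\eta-\re(\alpha+\alpha'))\max(\|x\|,\|y\|)}\,.
\end{equation}

\section{Limits of sum/integrals}\label{app:lim}

\noindent{\bf The limit with two parameters sent to infinity.} Put $T=\tau_1+\cdots+\tau_4$. In \eqref{beta}, let $\im\tau_5\to+\infty$ and $\im\tau_6\to-\infty$, with fixed real parts and $\tau_5+\tau_6=2\eta-T$. Divide both sides by $Z=\e^{2q(\tau_5-\eta)-2q(\tau_6-\eta)}$.

By \eqref{asym} and \eqref{bounds}, the ratio $\Gamma(\tau_5\pm\sigma)\Gamma(\tau_6\pm\sigma)/Z$ tends to $1$ and is uniformly bounded. The rest of the integrand is integrable when $\re T<2\eta$. On the right side,
\[
Z^{-1}\prod_{i\leq4}\Gamma(\tau_i+\tau_5)\Gamma(\tau_i+\tau_6)\sim\exp\big(2\langle\tau_5-\tau_6,\ \tau_5+\tau_6-2\eta+T\rangle\big)=1\,.
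\]
This proves \eqref{AW}.

\medskip\noindent{\bf The limit with all parameters sent to infinity.} Let $a_i,b_i$, for $i=1,\ldots,n$, have the same class and positive real parts, with $\sum_i(a_i+b_i)=2(n-2)\eta$. Put $\rho=\exp\sum_i\big(q(a_i-\eta)-q(b_i-\eta)\big)$. Then
\begin{multline}\label{lim}
\lim_{N\to\infty}\e^{4\pi\eta N/r}\int d\mu(\sigma)\prod_{i=1}^n\Gamma(a_i+\ii N\pm\sigma)\,\Gamma(b_i-\ii N\pm\sigma)\\
=\rho\int_{\re\xi'=0}d\xi'\prod_{i=1}^n\Gamma(a_i-\xi')\,\Gamma(b_i+\xi')\,,
\end{multline}
locally uniformly in the parameters.

To see this, put $\sigma=\xi'+\ii N$, where $\xi'=(\ii P',m)$ and $P'>-N$. Half of the factors give the integrand on the right, which is $O(\e^{-2\eta\|\xi'\|})$. The other half are $\prod_i\Gamma(a_i+w)\Gamma(b_i-w)$, with $w=\xi'+2\ii N$. Since $P'+2N>N$, \eqref{asym} applies to them uniformly, and their product is asymptotic to
\[
\rho\,\e^{2\langle w,-4\eta\rangle}=\rho\,\e^{-4\pi\eta(P'+2N)/r}\,.
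\]
The density in \eqref{mu} is bounded by a constant times $\e^{4\pi\eta(P'+N)/r}/r$, and is asymptotic to this expression. Dominated convergence now gives \eqref{lim}.

For $n=3$, the integral on the left of \eqref{lim} is evaluated by \eqref{beta}. Its value is
\[
\prod_{i,j}\Gamma(a_i+b_j)\,\prod_{i<j}\Gamma(a_i+a_j+2\ii N)\,\Gamma(b_i+b_j-2\ii N)\,.
\]
We have
\[
\sum_{i<j}q(a_i+a_j-\eta)=\sum_iq(a_i-\eta)+q\Big(\sum_ia_i-\eta\Big)-q(\eta)\,,
\]
and similarly for the $b_i$, while $\sum_ia_i-\eta=-(\sum_ib_i-\eta)$. By \eqref{asym}, the second product is therefore asymptotic to $\rho\,\e^{-4\pi\eta N/r}$. This proves \eqref{Sa}.

\begin{thebibliography}{99}\small

\bibitem{PT} B.~Ponsot and J.~Teschner, Clebsch--Gordan and Racah--Wigner coefficients for a continuous series of representations of $U_q(sl(2,\mathbb R))$, Commun. Math. Phys. 224 (2001) 613.

\bibitem{MS} G.~Moore and N.~Seiberg, Classical and quantum conformal field theory, Commun. Math. Phys. 123 (1989) 177.

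\bibitem{TV} J.~Teschner and G.~Vartanov, $6j$ symbols for the modular double, quantum hyperbolic geometry, and supersymmetric gauge theories, Lett. Math. Phys. 104 (2014) 527.

\bibitem{Eb} L.~Eberhardt, Notes on crossing transformations of Virasoro conformal blocks, arXiv:2309.11540.

\bibitem{BGKRX} G.~Baverez, C.~Guillarmou, A.~Kupiainen, R.~Rhodes and Y.~Xie, Virasoro conformal blocks and modular functor from Liouville CFT, arXiv:2610.03540.

\bibitem{CH} D.~Chor\k{a}\.zkiewicz and L.~Hadasz, Braiding and fusion properties of the Neveu--Schwarz super-conformal blocks, JHEP 01 (2009) 007.

\bibitem{PSS} M.~Pawelkiewicz, V.~Schomerus and P.~Suchanek, The universal Racah--Wigner symbol for $U_q(osp(1|2))$, JHEP 04 (2014) 079.

\bibitem{CMRTZ} S.~Collier, B.~M\"uhlmann, M.~Rangamani, I.~Tsiares and J.~Zheng, Super Liouville theory on the torus: bootstrap and the super Virasoro minimal string, arXiv:2610.01909.

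\bibitem{Dim} T.~Dimofte, Complex Chern--Simons theory at level $k$ via the 3d-3d correspondence, Commun. Math. Phys. 339 (2015) 619.

\bibitem{AK} J.~E.~Andersen and R.~Kashaev, Complex quantum Chern--Simons, arXiv:1409.1208.

\bibitem{ASS} E.~Apresyan, G.~Sarkissian and V.~P.~Spiridonov, A parafermionic hypergeometric function and supersymmetric $6j$-symbols, Nucl. Phys. B 990 (2023) 116170.

\bibitem{Han} M.~Han, Representations of a quantum-deformed Lorentz algebra, Clebsch--Gordan map, and Fenchel--Nielsen representation of complex Chern--Simons theory at level $N$, arXiv:2402.08176.

\bibitem{CGS} \c{S}.~\c{C}etin, I.~Gahramanov and D.~Sa\u{g}lam, Pentagon identities on the lens space $L(r,-1)$, arXiv:2612.05779.

\bibitem{GK} I.~Gahramanov and A.~P.~Kels, The star-triangle relation, lens partition function, and hypergeometric sum/integrals, arXiv:1610.09229.

\bibitem{SS1} G.~Sarkissian and V.~P.~Spiridonov, From rarefied elliptic beta integral to parafermionic star-triangle relation, arXiv:1809.00493.

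\bibitem{SS2} G.~A.~Sarkissian and V.~P.~Spiridonov, General modular quantum dilogarithm and beta integrals, Proc. Steklov Inst. Math. 309 (2020) 251, arXiv:1910.11747.

\bibitem{Bult} F.~J.~van de Bult, Hyperbolic hypergeometric functions, PhD thesis, University of Amsterdam (2007).

\bibitem{DS} S.~E.~Derkachov and V.~P.~Spiridonov, Yang--Baxter equation, parameter permutations, and the elliptic beta integral, Russian Math. Surveys 68 (2013) 1027.

\bibitem{Rains} E.~M.~Rains, Limits of elliptic hypergeometric integrals, Ramanujan J. 18 (2009) 257.

\bibitem{Kas} R.~M.~Kashaev, On the spectrum of Dehn twists in quantum Teichm\"uller theory, arXiv:math/0008148.

\bibitem{KL} L.~H.~Kauffman and S.~L.~Lins, Temperley--Lieb recoupling theory and invariants of 3-manifolds, Princeton University Press (1994).

\bibitem{JS} A.~Joyal and R.~Street, Braided tensor categories, Adv. Math. 102 (1993) 20.

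\bibitem{Kels} A.~P.~Kels, New solutions of the star-triangle relation with discrete and continuous spin variables, arXiv:1504.07074.

\bibitem{LMSWY} T.~Liu, S.~Ming, X.~Sun, B.~Wu and T.~Yang, Turaev--Viro invariant from the modular double of $U_q\mathfrak{sl}(2;\mathbb R)$, preprint (2025).

\bibitem{Ruij} S.~N.~M.~Ruijsenaars, First order analytic difference equations and integrable quantum systems, J. Math. Phys. 38 (1997) 1069.

\end{thebibliography}

\end{document}
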